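# Conductance bounds on the magnitude of persistent current in a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the conductance of a ring, measured after it is cut open, limits its persistent current for any number of channels and any arrangement of defects. For independent electrons on a lattice, the square of the current is at most a constant times the density of states at the cut times an energy average of the conductance. The constant is the best possible. Averaged over the phase acquired round the ring, the magnitude of the current is bounded by the sum of the square roots of the transmission eigenvalues, and a radial barrier attains this bound in a long ring. For a short scatterer we also show that the enhancement of the current known in 1D occurs in every dimension.

---

Büttiker, Imry and Landauer [1] predicted that a normal metal ring threaded by a flux carries an equilibrium current even when it is disordered. The currents found in single gold rings [2] were far larger than the diffusive estimate [3] made from the conductance, although later experiments [4] agree with that estimate. This raised the question of how large a current a given conductance can sustain.

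Kirczenow [5] found in simulations that grain boundaries reduce the conductance much more than the current. Singha Deo [6] showed the same for a delta potential in a 1D ring. He argued that the effect is absent for point defects in higher dimensions and suggested that rough boundaries restore it. Large currents were later found in simulations of rough edges [7].

The exact relations known between the two quantities concern one channel. Gogolin and Prokof'ev [8] expressed the current of a long 1D ring through the transmission probability $T$ of its scatterer, and for small $T$ it is proportional to $\sqrt T$. Bruneau, Jakšić, Last and Pillet [9] proved that the Landauer and Thouless conductances of a chain, integrated over a fixed energy interval, vanish together as the length grows. With two mixed channels the transmission eigenvalues no longer determine the current [10]. The rigorous bounds of Vignale and Geller [11] allow interactions but do not involve the conductance.

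In this paper we prove inequalities between the current and the conductance of one and the same sample, for any number of channels and any disorder, and we show that they are optimal. We know of no earlier inequality of this kind for more than one channel.

We consider independent electrons, set $e=\hbar=1$, and measure energies from the Fermi energy. The sample is a row of $L\ge2$ slices. Its Hamiltonian $H_0$ is any Hermitian matrix that connects only orbitals in the same slice or in neighbouring slices. The two end slices have $N$ orbitals each and the others may have any number. This covers point defects, grain boundaries and rough edges in any dimension. Let $a$ and $b$ restrict a wave function to the first and the last slice, and put

$$R=\begin{pmatrix}a\\ b\end{pmatrix},\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \tau=\begin{pmatrix}0&e^{i\phi}\\ e^{-i\phi}&0\end{pmatrix},\tag{1}$$

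where the blocks of $\sigma$ and $\tau$ are $N\times N$ and $\phi$ is the Aharonov–Bohm phase. The ring is described by

$$H=H_0+R^\dagger BR,\qquad B=\frac{\cos\chi-\tau}{\sin\chi}.\tag{2}$$

For $\chi=\pi/2$ the ends are joined by $N$ ordinary bonds of unit hopping, and this value is meant unless we say otherwise. For other $\chi$ the junction is still reflectionless at the band centre, but it adds a phase $\chi-\pi/2$ in both directions, as a small change of circumference would.

A level $H\Psi_n=E_n\Psi_n$ carries the current $j_n=-\Psi_n^\dagger(\partial_\phi H)\Psi_n$. The ground state current is $I=\sum_n f_nj_n$, where $f_n=1$ for $E_n<0$, $f_n=0$ for $E_n>0$, and $0\le f_n\le1$ for $E_n=0$.

To measure the conductance we remove the junction and attach each end to $N$ ideal chains. We keep their band centre at the energy of the incident electron (wide band contacts), so that their self-energy is $-i$. The scattering matrix [12] is

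$$S(z)=1-2iRG(z)R^\dagger,\qquad G(z)=(z-H_0+iR^\dagger R)^{-1},\tag{3}$$

and it is unitary for real $z=E$. Its transmission block is $t=-2i\,bGa^\dagger$. We write $T_\alpha(E)$ for the eigenvalues of $t^\dagger t$. The conductance in units of $e^2/h$ is $g(E)=\sum_\alpha T_\alpha(E)$.

Our first result is the following. *Let $\beta$ be any real polynomial of degree at most $L/2-1$, with simple real zeros and $\beta(0)=1$. Then for every $H_0$ and every flux*

$$I^2\le\frac1{2\pi}\,\mathrm{Tr}\!\left[R\,\beta(H)^2R^\dagger\right]\int_{-\infty}^{\infty}\beta(E)^2g(E)\,dE .\tag{4}$$

*The constant $1/2\pi$ cannot be lowered for any $N$.*

To see what this means, let $W_0$ bound the norms of $H_0$ and $H$, and fix $W>W_0$. Let $m$ be the largest odd integer not exceeding $L/2$, and choose

$$\beta(E)=\frac{\sin[m\arcsin(E/W)]}{mE/W},\qquad \Delta=\frac{\pi W}{m}.\tag{5}$$

This is a polynomial of degree $m-1$. Its square is a peak of height one and width $\Delta\simeq2\pi W/L$. The substitution $E=W\sin x$ shows that $\int_{-W}^W\beta^2dE\le\Delta$, with ratio tending to one for large $m$. Then (4) reads

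$$|I|\le\Delta\sqrt{\frac{\nu N\bar g}{\pi}},\qquad \nu=\frac{\mathrm{Tr}[R\beta(H)^2R^\dagger]}{2N\Delta},\qquad \bar g=\frac1\Delta\int\beta^2g\,dE.\tag{6}$$

Here $\nu$ is the density of states per orbital at the cut and $\bar g$ is the conductance, both averaged over a window $\Delta$ about the Fermi energy. We show below that energies $|E|>W$ contribute exponentially little to $\bar g$. In terms of the ballistic scale $I_0=NW/L$, the bound for a long ring is $|I|/I_0\le2\sqrt{\pi\nu}\,\sqrt{\bar g/N}$. So at a given density of states, the relative current can be at most of the order of the square root of the relative conductance.

Our second result involves the individual eigenvalues and no density of states. Let $\langle\cdot\rangle_\chi$ be the average over $0<\chi<2\pi$ at fixed flux and Fermi energy, and let $M$ be the largest even integer not exceeding $L$. *For every $H_0$,*

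$$\langle|I|\rangle_\chi\le\frac1\pi\int_{-\infty}^{\infty}w(E)\sum_\alpha\sqrt{T_\alpha(E)}\;dE,\qquad \int_{-W}^{W}w\,dE=W\tan\frac{\pi}{2M},\tag{7}$$

*where $w\ge0$ is the weight given in (17).* This weight is concentrated at the Fermi energy. For a long ring the bound is therefore $W/2L$ times the energy average of $\sum_\alpha\sqrt{T_\alpha}$. We shall see that this constant is the best possible for every set of transmission eigenvalues.

Both results come from writing the levels of the closed ring in terms of the scattering matrix of the open one. This idea is familiar in the theory of persistent currents [13], and the functions $k_n$ below are matrix versions of those of Clark [14]. In the next four paragraphs $\chi$ is arbitrary.

An eigenvector of $H_0-iR^\dagger R$ with a real eigenvalue is annihilated by $R$. It is then also an eigenvector of the adjoint, and it drops out of $RG$. Hence $RG(z)$ is rational, is $O(1/z)$ at infinity, and has no pole for $\mathrm{Im}\,z\ge0$. Under evolution with $H_0-iR^\dagger R$, the squared norm of a vector $y$ decreases at the rate $2|Ry|^2$. Parseval's theorem therefore gives

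$$\int|RG(E)y|^2dE\le\pi|y|^2 .\tag{8}$$

For a level of the ring put $u_n=R\Psi_n$ and $\psi_n=(B+i)u_n/(i\sqrt2)$. For $\chi=\pi/2$ we have $|\psi_n|=|u_n|$. The Schrödinger equation can be written as $G^{-1}\Psi_n=(z-E_n)\Psi_n+i\sqrt2R^\dagger\psi_n$. Multiplying by $RG$ gives

$$\sqrt2\,(z-E_n)RG\Psi_n=(S-C)\psi_n,\qquad C=(B-i)(B+i)^{-1}=-e^{-i\chi}\tau .$$

In terms of the round trip matrix $U=C^\dagger S=-e^{i\chi}\tau S$, this is

$$k_n(z)\equiv\frac{(1-U(z))\psi_n}{z-E_n}=\sqrt2\,e^{i\chi}\tau RG(z)\Psi_n .\tag{9}$$

The right side is finite at $z=E_n$, so $U(E_n)\psi_n=\psi_n$. Using $\partial_\phi\tau=i\sigma\tau$ and $\tau\sigma=-\sigma\tau$, we also find

$$j_n=\frac{i\,u_n^\dagger\sigma\tau u_n}{\sin\chi}=\psi_n^\dagger\sigma\psi_n .\tag{10}$$

Let $U_d=(U+\sigma U\sigma)/2$ be the block diagonal part of $U$. Up to phases its blocks are $t$ and the transmission matrix $t'$ for the opposite direction. It is $O(z^{-L})$ at infinity, because $L-1$ hops are needed to cross the sample. For real $E$ define the Hermitian matrix

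$$A(E)=\tfrac12(\sigma+U\sigma U^\dagger)=\sigma U_dU^\dagger .\tag{11}$$

It does not depend on $\chi$. By unitarity $t$ and $t'$ have the same singular values, so $\mathrm{Tr}A^2=2g$ and $\mathrm{Tr}|A|=2\sum_\alpha\sqrt{T_\alpha}$. Since $U(E_n)\psi_n=\psi_n$, equation (10) becomes $j_n=\psi_n^\dagger A(E_n)\psi_n$. The current is thus linear in the transmission amplitudes while the conductance is quadratic, and this is the origin of the square root.

This is not yet enough for (4), because the levels could sit on narrow resonances where $g$ is much larger than its average. We deal with this by analyticity. The function $F(z)=\psi_n^\dagger\sigma U_d(z)\psi_n$ is analytic for $\mathrm{Im}\,z\ge0$, and $F(E_n)=j_n$ is real. On the real axis

$$\psi_n^\dagger Ak_n=\frac{\psi_n^\dagger A\psi_n-F(E)}{E-E_n},$$

and the first term of the numerator is real. Let $\beta$ be any real polynomial of degree less than $L$. Then $\beta F$ vanishes at infinity, and closing the contour in the upper half plane shows that the principal value of $\int\beta F\,dE/(E-E_n)$ is $i\pi\beta(E_n)j_n$. Therefore

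$$\beta(E_n)\,j_n=-\frac1\pi\,\mathrm{Im}\int\beta(E)\,\psi_n^\dagger A(E)k_n(E)\,dE .\tag{12}$$

Now take real numbers $c_n$ and form the matrix $X(E)=\sum_nc_nk_n(E)\psi_n^\dagger$. Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. By (8), (9) and the orthonormality of the $\Psi_n$,

$$\int\|X\|_2^2\,dE\le2\pi\sum_nc_n^2|\psi_n|^2 .$$

Also $\int\mathrm{Tr}X^2dE=0$, since $X$ is analytic in the upper half plane and is $O(1/z)$. Hence $Y=(X-X^\dagger)/2i$ satisfies $\int\|Y\|_2^2dE=\frac12\int\|X\|_2^2dE$. Summing (12) and using the Schwarz inequality,

$$\Big(\sum_nc_n\beta(E_n)j_n\Big)^2=\frac1{\pi^2}\Big(\int\beta\,\mathrm{Tr}(AY)\,dE\Big)^2\le\frac2\pi\sum_nc_n^2|\psi_n|^2\int\beta^2g\,dE .\tag{13}$$

Levels with $\psi_n=0$ carry no current and may be omitted. The choice $c_n=\beta(E_n)j_n/|\psi_n|^2$ then gives

$$\sum_n\beta(E_n)^2\frac{j_n^2}{|\psi_n|^2}\le\frac2\pi\int\beta^2g\,dE .\tag{14}$$

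It remains to sum over the Fermi sea, and here the topology of the ring enters. A closed path of fewer than $L$ hops cannot wind round the ring, so $\mathrm{Tr}H^r$ is independent of the flux for $r<L$. Differentiating with respect to $\phi$, we get $\sum_np(E_n)j_n=0$ for every polynomial $p$ of degree at most $L-2$. Thus

$$I=\sum_n\,[f_n-p(E_n)]\,j_n .\tag{15}$$

We choose $p$ by the classical Markov–Stieltjes construction [15]. Let $\beta$ be as in (4), of degree $m-1$, and call the origin and the zeros of $\beta$ the nodes. Let $p_+$ be the polynomial of degree at most $2m-2$ that equals 1 at the nodes $\le0$, equals 0 at the other nodes, and has zero derivative at every node except the origin. Define $p_-$ in the same way but with $p_-(0)=0$. Unless $p_\pm$ is constant, Rolle's theorem locates all the zeros of $p_\pm'$, and it follows that

$$p_-\le\mathbf 1_{E<0}\le\mathbf 1_{E\le0}\le p_+$$

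on the whole real line. Uniqueness of the interpolation gives $p_+-p_-=\beta^2$. So $p=(p_++p_-)/2$ has degree at most $L-2$ and satisfies $|f_n-p(E_n)|\le\beta(E_n)^2/2$. From (15) and the Schwarz inequality,

$$I^2\le\frac14\sum_n\beta(E_n)^2|\psi_n|^2\;\sum_n\beta(E_n)^2\frac{j_n^2}{|\psi_n|^2}.$$

For $\chi=\pi/2$ the first sum is the trace in (4), and the second is bounded by (14). This proves (4). A Fermi function is an average of step functions, so at nonzero temperature $|I|$ is bounded by the thermal average of the ground state bounds.

To prove (7), take $\mathrm{Im}\,z=\eta>0$. Equation (3) gives $1-SS^\dagger=4\eta RGG^\dagger R^\dagger$, which is positive definite, so $\|U(z)\|<1$. By (9) and completeness of the $\Psi_n$ we have $\sum_nk_nk_n^\dagger=(1-UU^\dagger)/2\eta$. Hence

$$2\eta\sum_n\frac{\psi_n\psi_n^\dagger}{|z-E_n|^2}=(1-U)^{-1}(1-UU^\dagger)(1-U^\dagger)^{-1}=1+\sum_{r\ge1}(U^r+U^{\dagger r}).$$

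Since $U$ is proportional to $e^{i\chi}$, the average of the right side is 1. A measure is determined by its Poisson integral, so

$$\Big\langle\sum_n\psi_n\psi_n^\dagger\,\delta(E-E_n)\Big\rangle_\chi=\frac1{2\pi}\,\mathbf 1 .\tag{16}$$

This is the matrix form of Aleksandrov's averaging theorem [14]. Now $|j_n|\le\psi_n^\dagger|A(E_n)|\psi_n$. So (15) and (16) give the inequality in (7) with $w=|\mathbf 1_{E<0}-p|$, for any admissible $p$.

We use Markov's polynomial of best approximation in the mean [16]. Let $\mathcal U(E)$ be the Chebyshev polynomial of the second kind of degree $M-1$ in $E/W$. Put $\omega(E)=\mathcal U(E)/E$, which is an even polynomial with real nonzero roots, and define

$$q(E)=\frac2\pi\int_0^\infty\Big[1-\frac{\omega(E)}{\omega(iy)}\Big]\frac{E\,dy}{E^2+y^2}.$$

The bracket is divisible by $E^2+y^2$, so $q$ is a polynomial of degree less than $M-2$. The first term of the bracket contributes $\mathrm{sgn}\,E$, and $\omega(iy)$ is real and of fixed sign. With $p=(1-q)/2$ we therefore obtain

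$$w(E)=\frac{|\mathcal U(E)|}{\pi}\int_0^\infty\frac{y\,dy}{|\mathcal U(iy)|\,(E^2+y^2)} ,\tag{17}$$

and $\mathrm{sgn}\,E-q$ changes sign exactly where $\mathcal U$ does. On $[-W,W]$ the function $\mathrm{sgn}\,\mathcal U$ is orthogonal to all polynomials of degree less than $M-1$ [16]. Hence

$$\int_{-W}^Ww\,dE=\frac12\Big|\int_{-W}^W\mathrm{sgn}E\;\mathrm{sgn}\,\mathcal U\;dE\Big|=W\tan\frac{\pi}{2M},$$

which completes (7). Since $|\mathcal U(iW\sinh s)|=\sinh Ms/\cosh s$, for $M\ge4$ we have $w\le\text{const}\cdot|\mathcal U(E)|\,W^2/(ME)^2$. Also $\int_{-W}^W|\mathcal U|\,dE=2W$. So for any fixed $\epsilon>0$, only a fraction $O(1/M)$ of the weight in $[-W,W]$ lies at $|E|>\epsilon W$.

The weights in (6) and (7) grow for $|E|>W$, but the transmission falls faster. For such $E$ the matrix $K=R(E-H_0)^{-1}R^\dagger$ is Hermitian and $S=2(1+iK)^{-1}-1$. The lower block row of $1+iK$ shows that $\|t\|\le2\|K_{ba}\|$.

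Let $\mathcal T$ be the Chebyshev polynomial of the first kind of degree $L-1$, and put $Q(E)=\mathcal T(E/W_0)$. The operator $[Q(E)-Q(H_0)]/(E-H_0)$ has degree $L-2$ in $H_0$ and does not connect the two ends. So $K_{ba}=bQ(H_0)(E-H_0)^{-1}a^\dagger/Q(E)$, with $\|Q(H_0)\|\le1$. Outside $[-W,W]$, a polynomial $P$ of degree less than $L$ is bounded by $|\mathcal T(E/W)|$ times its maximum modulus inside. Moreover $\mathcal T(E/W)/\mathcal T(E/W_0)\le2(W_0/W)^{L-1}$ there. Therefore

$$|P(E)|\,\|t(E)\|\le\frac{4\,(W_0/W)^{L-1}}{|E|-W_0}\,\max_{[-W,W]}|P|,\qquad|E|\ge W.\tag{18}$$

Taking $P=\beta$ and $P=\mathcal U$ shows that these energies contribute exponentially little in $L$ to both bounds.

We next show that the bounds are optimal. For (4) take $L=2$, $H_0=-(a^\dagger b+b^\dagger a)$ and $\beta=1$. The levels are $\pm2\cos(\phi/2)$, so $|I|=N|\sin(\phi/2)|$, which tends to $N$ as $\phi\to\pi$. The trace in (4) is $2N$, and $g=4N/(E^4+4)$ has integral $\pi N$. The right side of (4) is thus $N^2$, and equality holds in the limit.

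For long rings take $N$ uncoupled clean chains at the band centre, where the Fermi velocity is $v=2$. Weaken one bond of chain $\alpha$ to $h_\alpha$, so that $T_\alpha=4h_\alpha^2/(1+h_\alpha^2)^2$. This is a radial barrier, and any set of $T_\alpha$ can be obtained. We may take $W$ as close to $v$ as we like. The levels near the Fermi energy obey $\cos(kL+\delta)=\sqrt{T_\alpha}\cos\phi$, with the same $\delta$ in all chains. At $\phi=\pi/2$ successive levels carry $\pm v\sqrt{T_\alpha}/L$, and each chain carries half the current of its last occupied level [8]. So to leading order in $1/L$,

$$|I|=\frac v{2L}\sum_\alpha\sqrt{T_\alpha}.\tag{19}$$

If the barrier is next to the junction, the two form a single scatterer, and changing $\chi$ only shifts $\delta$. Then (19) holds for almost every $\chi$, and (7) is attained as $L\to\infty$ and $W\to v$.

If the barrier is opposite the cut and all $T_\alpha=T$, then $\nu\to1/2\pi$ and $\bar g\to NT$. The bound (6) becomes $\sqrt2\,Nv\sqrt T/L$. It is therefore optimal within a factor $2\sqrt2$ for long rings, at every $N$ and every conductance.

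The energy average cannot be dropped. An orbital at the Fermi energy, coupled weakly to the side of a clean chain, makes $g(0)=0$. As the coupling tends to zero the current tends to its clean value, provided the clean ring has no level at the Fermi energy.

The factor $\nu$ is easily controlled for random potentials. Suppose the site energies in the end slices are independent of each other and of the rest of the sample, with probability densities at most $\rho$, and that $W_0$ serves for all samples. Wegner's bound [17] says that the mean local density of states is at most $\rho$, so $\mathbb E\,\nu\le\rho$. Then (6) gives

$$\mathbb E|I|\le\Delta\sqrt{\rho N\,\mathbb E\bar g/\pi}$$

for the Anderson model in every dimension.

For the individual level currents no density of states is needed. Suppose all neighbouring slices are joined by unit bonds, so that the ring can be cut at any of $L$ places. The current $j_n$ is the same at every cut, while the values of $|\psi_n|^2$ add up to 2. Their reciprocals therefore add up to at least $L^2/2$, and summing (14) over the cuts gives

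$$\sum_n\beta(E_n)^2j_n^2\le\frac4{\pi L}\int\beta^2g_{\rm av}\,dE ,$$

where $g_{\rm av}$ is the conductance averaged over the cuts. This is a rigorous one-sided form of the relation between conductance and sensitivity to twisted boundary conditions [18].

More can be said when the scatterer is short, as in Ref. [6]. We now use the standard model for this case [8]. The rest of the ring is clean, all channels have the same velocity $v$, the spectrum is linearized, and the scattering matrix does not depend on energy. The scatterer may mix the channels in any way. The next two results are exact for this model.

The levels obey $\det(1-e^{iEL/v}U)=0$, where $U$ is now a constant unitary matrix that contains the flux through a factor $e^{i\phi\sigma}$. Write $U=-e^{i\Theta}$ with $\|\Theta\|\le\pi$. An eigenvector $\psi$ of $\Theta$ with eigenvalue $\theta$ gives the levels $(v/L)[(2r+1)\pi-\theta]$, each with current $(v/L)\psi^\dagger\sigma\psi$. With an exponential cutoff, the number of these levels that are occupied is a constant minus $\theta/2\pi$. Since $\mathrm{Tr}\,\sigma=0$,

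$$I=-\frac v{2\pi L}\,\mathrm{Tr}\,\sigma\Theta .\tag{20}$$

As $\Theta$ commutes with $U$, we have $|\mathrm{Tr}\,\sigma\Theta|=|\mathrm{Tr}A\Theta|\le\mathrm{Tr}\,|A||\Theta|$. Here $|\Theta|=\pi/2+h(U)$, where $h(e^{ix})=\arcsin(\cos x)$ satisfies $h(-z)=-h(z)$. The matrix $|A|$ commutes with $\sigma$, because $A^2=U_dU_d^\dagger$. So with $U'=-\sigma U\sigma$,

$$\mathrm{Tr}\,|A|h(U)=\tfrac12\,\mathrm{Tr}\,|A|\,[h(U)-h(U')].$$

On the unit circle $|h(z)-h(z')|\le\frac\pi2|z-z'|$. Taking matrix elements between the eigenvectors of $U$ and those of $U'$ gives

$$\|h(U)-h(U')\|_2\le\tfrac\pi2\|U-U'\|_2=\pi\|U_d\|_2=\pi\sqrt{2g}.$$

Since $\|A\|_2=\sqrt{2g}$, it follows that $\mathrm{Tr}\,|A|h(U)\le\pi g$. Hence, with no averaging,

$$|I|\le\frac v{2L}\sum_\alpha\Big(\sqrt{T_\alpha}+T_\alpha\Big).\tag{21}$$

This is attained by the clean ring. By (19) it is also attained asymptotically when all the $T_\alpha$ are small.

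There is a lower bound as well. Expanding (20) in a Fourier series gives $I=(v/\pi L)\sum_{r\ge1}\mathrm{Im}\,\mathrm{Tr}(\sigma U^r)/r$. Let the clean part of the ring mix the channels by a Haar distributed unitary matrix $V$ in one direction and by $V^T$ in the other. Multiply $U$ by a phase $e^{i\chi}$, and average $I^2$ over $\chi$, $\phi$ and $V$. The terms with different $r$ are orthogonal under the average over $\chi$, so we may keep only $r=1$. The flux average of $|\mathrm{Tr}\,\sigma U|^2$ is $|\mathrm{Tr}\,Vt|^2+|\mathrm{Tr}\,V^Tt'|^2$, and each of these terms has mean $g/N$. Thus for every short scatterer

$$\sqrt{\langle I^2\rangle}\ \ge\ \frac v{\pi L}\sqrt{\frac gN}.\tag{22}$$

The diffusive estimate [3] is of order $(v/L)\,g/N$, which is smaller by a factor of order $\sqrt{N/g}$. The enhancement found in Ref. [6] is therefore special neither to one dimension nor to grain boundaries. It occurs for a short slab of point defects too.

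The bound (7) shows what decides the largest current that a given kind of defect allows. It is the distribution of the transmission eigenvalues. If they follow the bimodal law of a diffusive conductor [19], so that $T=1/\cosh^2x$ with $x>0$ uniformly distributed, then $\sum_\alpha\sqrt{T_\alpha}=\pi g/2$ and the bound is linear in the conductance. A radial grain boundary that gives all channels the same transmission has $\sum_\alpha\sqrt{T_\alpha}=\sqrt{Ng}$, the largest value possible at given $g$, and it attains the bound. In this sense no defect does better in a long ring.

Rough boundaries are covered by (4) and (7) as well. If roughness leaves a few channels open and the sum of $\sqrt{T_\alpha}$ over the others is small, the phase averaged current is at most of order $W/L$ per open channel, which is the scale seen in Ref. [7]. We have not treated interactions, and for a short scatterer with intermediate transmissions the exact maximum of the unaveraged current remains between (19) and (21).
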